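\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Save}{\textsc{Save}}
\newcommand{\Out}{\textsc{Output}}

\title{A Simpler Algorithm for Constant-Time\\
Dynamic Enumeration of Word Infixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a regular language $L$. An \emph{$L$-infix} of a word is an interval of
positions that spells a word of~$L$. Amarilli, Dziadek, and Segoufin (MFCS 2026)
proved that, if $L$ is a \emph{semi-extensible ZG} language, then a data
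structure built in linear time can process letter substitutions in constant time
and list the $L$-infixes with constant delay and constant additional memory.
Their algorithm coordinates two kinds of background traversals with two kinds of
stored position information.

We give a short self-contained proof of the same theorem. The algorithm is a
ten-line sliding window procedure that reads the list of occurrences of each
letter at most once. To achieve constant delay, it withholds some prefixes and
suffixes that belong to~$L$ and outputs them at regular intervals. These results
pay for all the work on the window, and four integers suffice to store them.
\end{abstract}

\section{Introduction}

Let $L$ be a fixed regular language and let $w = a_1 \cdots a_n$ be a word. This
paper is about listing the \emph{$L$-infixes} of~$w$, that is, the intervals
$[i,j]$ with $a_i \cdots a_j \in L$, when $w$ can change by letter
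substitutions. An algorithm for this task is judged by the time that it needs
for an update, by its \emph{delay} from one result to the next, and by the
\emph{additional memory} that it writes while listing.

On a word that does not change, constant delay after linear preprocessing is a
consequence of general results on MSO queries~\cite{bagan}. Niewerth and
Segoufin~\cite{ns} obtained the same guarantees with updates in time
$O(\log n)$. Constant-time updates are impossible for some regular languages,
already for the problem of maintaining whether $w \in L$~\cite{fms}. For that
problem, Amarilli, Jachiet, and Paperman~\cite{ajp} achieved constant time on a
class of languages that includes the class ZG.

Amarilli, Dziadek, and Segoufin~\cite{ads} then introduced the
\emph{semi-extensible ZG} languages. Their main theorem states that, for such
languages, the update time, the delay, and the additional memory can all be
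constant. Their data structure is just an unsorted list of the occurrences of
each letter, and the difficulty lies in the enumeration. For every left endpoint
$l$, they move a right endpoint $r$ down from~$n$, and they must locate the
occurrences of a letter as soon as it becomes rare in $[l,r]$. To this end they
run one family of background traversals for $l=1$ and another for $l>1$. They
also pass \emph{left information} and a two-level \emph{right information} from
each value of $l$ to the next, using a lemma on how far the final value of $r$
can jump. We are not aware of another proof of their theorem.

\paragraph*{Contributions.}
We prove the same theorem (Theorem~\ref{thm:main}), for the same languages and
with the same worst-case bounds. The proof has no background traversals, no
right information, and no analysis of jumps. It rests on two observations.

First, one window $[l,r]$ is enough for the whole enumeration. We shrink it once
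from the right, and afterwards both endpoints only move forward. When a letter
is rare in the window for the first time, we stop and read its whole occurrence
list. From then on we remember its last few occurrences, which is easy because
they enter the window in order.

Second, these stops can be paid for with results that take no space. Every move
that shrinks the window, except one, reveals a prefix or a suffix of $w$ that
belongs to~$L$. At all times, the work done on the window is at most linear in
the number of these results, so we withhold them and release them at a steady
pace. Their free endpoints form two intervals, which fit in constant memory.

Several ingredients come from earlier work. From~\cite{ads} we keep the data
structure, the counting of frequent and rare letters, the idea of remembering
the last occurrences of a letter, and the treatment of windows without frequent
letters. We also keep the remark behind their background traversals: if a letter
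is rare in the window, then the endpoints have already passed almost all of its
occurrences. The description of ZG languages through their rare letters goes
back to Amarilli and Paperman~\cite{ap}. The forward sweep is the classical
saddleback search~\cite{gries}. Withholding results to regularize the delay is
also a known technique~\cite{goldberg,ck}, as is using easy results to pay for a
long computation~\cite{dhk,cn}. In general, withholding results costs memory
(see~\cite{cs}). What we add is a choice of window moves and of withheld results
for which this cost is constant. None of our proofs relies on a cited result.

\paragraph*{Paper structure.}
Section~\ref{sec:prelim} states the problem. Section~\ref{sec:lang} recalls the
class of languages and isolates the two properties that we use; they are
verified in Appendix~\ref{apx:lang}. Section~\ref{sec:main} contains the
algorithm and its complete analysis, and Section~\ref{sec:conc} concludes.

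\section{Preliminaries and Problem Statement}
\label{sec:prelim}

Throughout, $L$ is a regular language over a finite alphabet $\Sigma$, and all
constants may depend on $L$ and~$\Sigma$. The number of occurrences of a letter
$a$ in a word $u$ is written $|u|_a$. The \emph{factors} of $u$ are the words
$y$ such that $u = xyz$ for some words $x$ and~$z$. A letter is \emph{neutral}
if inserting or deleting it anywhere in a word never affects membership in~$L$.
We do not assume that such a letter exists.

\paragraph*{Infixes.}
Let $w = a_1 \cdots a_n$. For $1 \leq i \leq j \leq n$, we call the pair $[i,j]$
an \emph{infix} and write $w[i,j] = a_i \cdots a_j$. It is an \emph{$L$-infix}
if $w[i,j] \in L$. By convention, $w[i,i-1]$ is the empty word~$\epsilon$.

\paragraph*{Dynamic enumeration problem.}
The setting is that of~\cite{ads}. We work on a unit-cost RAM with cells of
$\Theta(\log n)$ bits. An \emph{update} $(i,a)$ overwrites position $i$ of $w$
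with the letter~$a$. An \emph{enumeration query} must list the $L$-infixes of
the current word, in any order and without repetition. An update cancels any
query in progress. We require the following, in the worst case:
\begin{description}
\item[Linear preprocessing and linear memory.] The data structure is built in
  time $O(n)$ and always occupies $O(n)$ cells.
\item[Constant-time updates.] An update takes time $O(1)$.
\item[Constant delay.] A query spends time $O(1)$ before its first output,
  between consecutive outputs, and after its last output. If there is no output,
  it takes time $O(1)$.
\item[Constant additional memory.] A query only reads the data structure, and it
  writes to $O(1)$ other cells.
\end{description}

\section{Semi-Extensible ZG Languages}
\label{sec:lang}

We recall the class of languages introduced in~\cite{ads}, and then state what
the algorithm needs to know about it.

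\paragraph*{Algebraic definition.}
Write $u \sim v$ if $sut \in L \Leftrightarrow svt \in L$ for all words $s$
and~$t$. This is the \emph{syntactic congruence} of~$L$. It has finitely many
classes, so we can fix an integer $\omega \geq 1$ such that
$x^{2\omega} \sim x^\omega$ for every word~$x$.

\begin{definition}[{\cite[Definition~5.1]{ads}}]
\label{def:sezg}
The language $L$ is \emph{semi-extensible ZG} if, for all words $x,y,z$ and
every non-neutral letter $a$, we have
\begin{gather}
y\,x^{\omega+1} \sim x^{\omega+1}y, \tag{ZG}\label{eq:zg}\\
y \in L \;\Longrightarrow\; xyz\,a^\omega \in L. \tag{SE}\label{eq:se}
\end{gather}
\end{definition}

\paragraph*{Properties used by the algorithm.}
Given a threshold $p \geq 1$, a non-neutral letter $a$ is \emph{frequent} in a
word $u$ if $|u|_a \geq p$, and \emph{rare} otherwise. Neutral letters are
neither frequent nor rare. A word is \emph{heavy} if it has a frequent letter.
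The \emph{summary} of $u$ is the pair $(T,v)$, where $T$ is the set of frequent
letters of~$u$, and $v$ is obtained from $u$ by keeping only the rare letters.
As $|v| \leq p|\Sigma|$, there are finitely many summaries.

\begin{proposition}
\label{prp:lang}
If $L$ is semi-extensible ZG, then there is a threshold $p \geq 1$ such that:
\begin{description}
\item[(P1)] every heavy word that has a factor in $L$ is itself in $L$;
\item[(P2)] the summary of a word determines whether it is in $L$.
\end{description}
\end{proposition}

\begin{proof}[Proof sketch (see Appendix~\ref{apx:lang} for the full proof)]
Pumping shows that $u \sim ua^\omega$ when $a$ is frequent in~$u$, which gives
(P1) by~\eqref{eq:se}. The word $a^\omega$ then commutes with everything and
absorbs the other occurrences of~$a$, which gives (P2).
\end{proof}

Two further definitions of the class are shown in~\cite{ads} to be equivalent to
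Definition~\ref{def:sezg}. We do not need this equivalence, as the appendix also
derives (P1) and (P2) directly from them.

\section{Infix Enumeration Algorithm with One Sliding Window}
\label{sec:main}

We can now state and prove the main theorem of~\cite{ads}:

\begin{theorem}[{\cite[Theorem~6.1]{ads}}]
\label{thm:main}
For every semi-extensible ZG language $L$, there is a data structure for the
dynamic enumeration of $L$-infixes with linear preprocessing, linear memory,
constant-time updates, constant delay, and constant additional memory.
\end{theorem}

Fix $L$ and a threshold $p$ given by Proposition~\ref{prp:lang}. We describe the
data structure in Section~\ref{sec:lists} and the enumeration in
Section~\ref{sec:algo}.

\subsection{Preprocessing and Updates}
\label{sec:lists}

We store $w$ in an array. For each letter $a$, we store the number $|w|_a$ and
an unsorted doubly-linked list $\Lambda_a$ of the positions that carry~$a$,
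called its \emph{occurrence list}. The list node for position $i$ is the $i$-th
entry of a second array. An update $(i,a)$ unlinks this node, inserts it at the
head of~$\Lambda_a$, and adjusts the word and the counts. This takes constant
time. The structure has size $O(n)$ and is built in one pass over~$w$.

\subsection{Enumeration Algorithm}
\label{sec:algo}

Call a word \emph{good} if it is heavy and belongs to~$L$. Good words are
nonempty, and by (P1) a word with a good factor is good.

\paragraph*{High-level algorithm.}
Algorithm~\ref{alg:enum} maintains a \emph{window} $[l,r]$, which we identify
with the word $w[l,r]$. A \emph{move} changes $l$ or $r$ by one. Only good
windows are shrunk, so we always have $1 \leq l \leq r+1 \leq n+1$. The
algorithm \emph{produces} results in two ways. An \Out{} instruction outputs
them immediately, whereas a \Save{} instruction puts one result in a
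\emph{reserve}, from which it will be output later.

\begin{algorithm}[ht]
\caption{Producing the $L$-infixes of $w$.}
\label{alg:enum}
\begin{algorithmic}[1]
\State $l \gets 1$;\; $r \gets n$
\While{$w[l,r]$ is good} \label{lin:test1}
  \State \Save{} $[1,r]$;\; $r \gets r-1$ \label{lin:prefix}
\EndWhile
\State \Out{} the $L$-infixes $[i,j]$ with $l \leq i \leq j \leq r$
  \label{lin:inside}
\While{$r < n$}
  \State $r \gets r+1$
  \While{$w[l,r]$ is good} \label{lin:test2}
    \State \textbf{if} $l>1$ \textbf{then}
      \{\,\Out{} all $[l,j]$ with $r \leq j < n$;\; \Save{} $[l,n]$\,\}
      \label{lin:row}
    \State $l \gets l+1$
  \EndWhile
  \State \Out{} the $L$-infixes $[i,r]$ with $l \leq i \leq r$ \label{lin:col}
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{example}
We borrow a language from~\cite{ads}. Let $\Sigma = \{a,b,e\}$, and let $L$
consist of $e^*ae^*be^*$ and of all words with at least three $a$'s or at least
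three $b$'s. Properties (P1) and (P2) hold for $p=3$. On $w = abaabae$,
line~\ref{lin:prefix} saves $[1,7]$, $[1,6]$, $[1,5]$, and $[1,4]$, and
line~\ref{lin:inside} outputs $[1,2]$. For $r=4$, the left endpoint moves
to~$2$. For $r=5$, line~\ref{lin:col} outputs $[4,5]$. For $r=6$,
line~\ref{lin:row} runs twice: it outputs $[2,6]$ and $[3,6]$, and saves $[2,7]$
and $[3,7]$. Nothing is produced for $r=7$.
\end{example}

\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg:enum} produces each $L$-infix exactly once, and nothing else.
\end{lemma}

\begin{proof}
Let $r_0$ be the value of $r$ on line~\ref{lin:inside}. This line produces the
$L$-infixes $[i,j]$ with $j \leq r_0$, so we are done if $r_0=n$. Otherwise, at
each test on line~\ref{lin:test2}, call an infix $[i,j]$ \emph{pending} if
$i \geq l$ and $j \geq r$. The first test has $[l,r] = [1,r_0+1]$, so the
pending infixes are initially those with $j>r_0$. We check that each test
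removes a set of pending infixes and accounts for exactly the $L$-infixes in
that set.

If the test succeeds, then incrementing $l$ removes the infixes $[l,j]$ with
$j \geq r$. They extend a good window, so they are all $L$-infixes. For $l>1$,
they are the ones produced on line~\ref{lin:row}. The case $l=1$ arises only at
the first test, which succeeds because the same window passed the test on
line~\ref{lin:test1}. In that case they are the ones saved on
line~\ref{lin:prefix}.

If the test fails, then line~\ref{lin:col} produces the $L$-infixes among the
pending infixes with right endpoint~$r$. If $r<n$, these pending infixes are
removed by the next increment of~$r$. If $r=n$, they are the only ones left, and
the algorithm stops.
\end{proof}

Two challenges remain. We must implement the tests and the \Out{} instructions,
and we must decide when to release the saved results.

\paragraph*{Challenge 1: Knowing the contents of the window.}
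We allow an individual move to be slow, and only bound the total time.

\begin{lemma}
\label{lem:window}
With constant additional memory, we can maintain the set of frequent letters of
the window and the positions in the window of its rare letters. For every $m$,
the initialization and the first $m$ moves take total time $O(m+1)$.
\end{lemma}

\begin{proof}
We treat each non-neutral letter $a$ separately. The count $c_a = |w[l,r]|_a$
starts at $|w|_a$ and is adjusted in constant time per move. From the first
moment at which $c_a<p$, possibly at initialization, we also maintain the set
\[
Q_a = \{\text{the last $\min(c_a,p)$ positions of $a$ in the window}\}.
\]
This suffices: whenever $a$ is rare, $Q_a$ holds all its positions in the
window.

To create $Q_a$, we read all of $\Lambda_a$ and keep the fewer than $p$
positions that lie in $[l,r]$. This happens at most once. If it happens within
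the first $m$ moves, then at most $m$ positions of $w$ are outside the window.
Hence $\Lambda_a$ has fewer than $m+p$ elements, and reading it takes time
$O(m+1)$.

Afterwards, $Q_a$ is updated in constant time per move. When an occurrence of
$a$ enters on the right, we add it, and drop the least element of $Q_a$ if there
are now more than~$p$. When an occurrence leaves, we delete it from $Q_a$ if it
is there. On the left, this is correct because the first occurrence in the
window belongs to $Q_a$ only if all of them do. On the right, occurrences leave
only on line~\ref{lin:prefix}. Up to that point the window has only shrunk, so
we still have $c_a<p$, and again $Q_a$ holds all the occurrences.
\end{proof}

Sorting the $O(1)$ positions of the rare letters gives the summary of the
window. By (P2), a lookup in a fixed finite table then tells us whether the
window is good. Each test therefore takes constant time. The same information is
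enough for the \Out{} instructions:

\begin{lemma}
\label{lem:output}
Each \Out{} instruction can be executed with constant delay and constant
additional memory.
\end{lemma}

\begin{proof}
This is clear for line~\ref{lin:row}. On lines~\ref{lin:inside}
and~\ref{lin:col}, the window is not good. If it is heavy, then it is not
in~$L$, so by (P1) there is nothing to output.

Otherwise, we know all of its $O(1)$ non-neutral positions. They split the
window into $O(1)$ \emph{blocks}, each being a single non-neutral position or a
maximal run of neutral positions. Consider in turn each pair of blocks $I,J$,
with $I$ equal to $J$ or before~$J$. The words $w[i,j]$ with $i \in I$,
$j \in J$, and $i \leq j$ all become the same word of bounded length when we
erase their neutral letters. We test in constant time whether that word is
in~$L$. If it is, we list the pairs $[i,j]$ with two nested loops, the inner one
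running from $j = \max(i,\min J)$ to $\max J$. For line~\ref{lin:col}, we only
take the last block as $J$, and only $j=r$.
\end{proof}

\paragraph*{Challenge 2: Achieving constant delay.}
We first explain how to store the reserve. It is a first-in first-out queue that
receives the prefixes $[1,n], [1,n-1], \ldots$ and then the suffixes
$[2,n], [3,n], \ldots$, in this order. Its contents thus always have the form
\[
\{[1,j] \mid j_1 \leq j \leq j_2\} \;\cup\; \{[i,n] \mid i_1 \leq i \leq i_2\},
\]
where either part may be empty. We store only these four integers, and we can
add or extract a result in constant time.

Next, we show that enough results are saved. At any moment, let $s$ be the
number of \Save{} instructions executed so far, and let $m$ be the number of
moves begun so far. Every decrement of $r$, and every increment of $l$ except
the first, is preceded by its own \Save{}. As $r \leq n$, there are no more
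increments of $r$ than decrements. Hence
\[
m \leq 2s+1.
\]
Let us measure time in \emph{ticks}: a whole \Out{} or \Save{} instruction
counts as one tick, and so does every other computation step. The algorithm
executes $O(1)$ lines before its first move, between consecutive moves, and
after its last move. By Lemma~\ref{lem:window}, the number $t$ of ticks so far
is therefore $O(m+1)$. So there is an integer $C \geq 1$, depending only on~$L$,
such that at every moment
\begin{equation}
t \leq C(s+1). \label{eq:ticks}
\end{equation}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Preprocessing and updates were handled in Section~\ref{sec:lists}. To answer a
query, we run Algorithm~\ref{alg:enum}, and after every $2C$ ticks we extract
one result from the reserve and output it. When the algorithm stops, we output
the rest of the reserve.

The reserve is never empty when we need it. Indeed, the $k$-th extraction
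happens at $t = 2Ck$, where \eqref{eq:ticks} gives $s \geq 2k-1 \geq k$. By
Lemma~\ref{lem:correct}, the query thus outputs exactly the $L$-infixes, once
each.

While the algorithm runs, a period without any output overlaps at most $2C$
ticks. By Lemma~\ref{lem:output}, it contains only $O(1)$ computation steps of
each of them. After the algorithm stops, each remaining result is extracted in
constant time. The delay is therefore constant.

Finally, the query does not modify the data structure. It only stores $l$
and~$r$, the counts $c_a$ and sets $Q_a$, the four integers of the reserve, a
tick counter modulo $2C$, and $O(1)$ local variables.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conc}

For a semi-extensible ZG language $L$, the $L$-infixes can be listed from
unsorted occurrence lists by one sliding window. The good prefixes and suffixes
pay for moving the window and for reading the lists, and they can be withheld in
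constant memory. This gives all the guarantees of the main theorem
of~\cite{ads}.

The argument does not settle the question, raised in~\cite{ads}, of which other
regular languages admit these guarantees. For instance, for their open case
$e^*ae^*ae^*$, the word $a^n$ has $n-1$ results, but at most two of them are
prefixes or suffixes. One may ask whether other sets of results with a
constant-size description can serve as a reserve for further languages.

\appendix
\section{Proofs for Section~\ref{sec:lang} (Semi-Extensible ZG Languages)}
\label{apx:lang}

\begin{proof}[Proof of Proposition~\ref{prp:lang}]
Let $p$ be the number of classes of~$\sim$. Call a word \emph{central} if it
commutes with all words up to~$\sim$. By \eqref{eq:zg}, every word
$x^{\omega+1}$ is central, and so is every word
$x^\omega \sim (x^\omega)^{\omega+1}$. We first show that
\begin{equation}
|u|_a \geq p \;\Longrightarrow\; u \sim u\,a^\omega. \label{eq:pump}
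\end{equation}
Consider the empty prefix of $u$ and the prefixes ending at its first $p$
occurrences of~$a$. Two of these $p+1$ words are equivalent, so we can write
$u = stz$, where $s \sim st$ and $t$ ends with~$a$. The word $f = t^\omega$ is
central, so $u \sim sftz \sim uf$. Writing $f = ya$, we have
$f \sim ff = yaf \sim yfa$. Iterating gives $f \sim y^\omega f a^\omega$, and
hence $fa^\omega \sim f$. Thus $ua^\omega \sim ufa^\omega \sim uf \sim u$, which
proves~\eqref{eq:pump}.

For (P1), let $u = xyz$ with $y \in L$, and let $a$ be frequent in~$u$. Then
$ua^\omega \in L$ by~\eqref{eq:se}, so $u \in L$ by~\eqref{eq:pump}.

For (P2), let $a$ be a non-neutral letter, let $s,t$ be words, and let
$k \geq \omega$. If $sa^kt \in L$, then \eqref{eq:se} shows that $L$ contains
\[
sa^kt\,a^{\omega+1} \;\sim\; sa^{k+\omega+1}t \;\sim\; sa^{k+1}t.
\]
As $a^{2\omega} \sim a^\omega$, these implications for
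$k = \omega, \ldots, 2\omega-1$ form a cycle. Hence
$a^{\omega+1} \sim a^\omega$. Now let $u$ have summary $(T,v)$. Then
\[
u \;\sim\; u \prod_{a \in T} a^\omega \;\sim\; v \prod_{a \in T} a^\omega .
\]
The first equivalence follows from~\eqref{eq:pump}. For the second, we erase the
neutral letters and, for each $a \in T$, move the central word $a^\omega$ next
to each occurrence of $a$ in $u$ to absorb it. The right-hand side depends only
on $(T,v)$, which proves (P2).
\end{proof}

\paragraph*{The other two definitions.}
Write $u_{-T}$ for the word $u$ with the letters of $T$ erased. Definitions~5.2
and~5.3 of~\cite{ads} both require a threshold $p$ with the following property:
if the set $T$ of frequent letters of $u$ is nonempty, and $v_{-T}$ is a factor
of $u_{-T}$ for some $v \in L$, then $u \in L$. We may assume that $p \geq 1$.
Indeed, for $p=0$, choosing $v$ without neutral letters shows that $L$ is
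$\emptyset$ or~$\Sigma^*$, and then any threshold works.

Property (P1) is the special case where $v$ is a factor of~$u$. For (P2), take
two words with the same summary, and erase their neutral letters to obtain $u$
and~$v$. If their common set $T$ of frequent letters is empty, then $u=v$.
Otherwise $u_{-T} = v_{-T}$, and applying the property in both directions shows
that $u \in L$ if and only if $v \in L$.

\end{document}
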